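\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[Links--Gould invariants and twisted Alexander polynomials]{The coloured Links--Gould invariants as quantisations of twisted Alexander polynomials}
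\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the Links--Gould braid group representations to skein modules. For every knot and every $m\geq 2$ this gives one element of the $GL_m$ skein module of the knot exterior. Its evaluations in $S^3$ are all the coloured Links--Gould invariants of $U_q(sl(m|1))$, and its classical limit is the twisted Alexander polynomial, as a function on the whole character variety. For $sl(2|1)$ we deduce that the coloured Links--Gould polynomials determine, up to scalars, the twisted Alexander polynomials along the curve of irreducible $SL_2(\C)$-characters attached to any simple root of the Alexander polynomial. For large colours, their genus bound is at least as strong as the twisted Alexander bound at every point of this curve.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Links--Gould polynomial \cite{LG} is the quantum invariant attached to the four-dimensional modules $V(0,\alpha)$ of $U_q(sl(2|1))$. It is computed from braid group representations $\rho_N(\alpha)$ with values in the centraliser algebras $LG_N(\alpha)$. Marin and Wagner proved that braids span these algebras \cite{MW}. Anghel found their dimensions and a model for them by lattice paths \cite{An}, and Garoufalidis and Yu described them by webs \cite{GY}. Using the $4n$-dimensional module $V(n-1,\alpha)$ instead, one obtains the coloured polynomials $LG^{(n)}_K(t,q)$, where $t=q^{-(2\alpha+n-1)}$.

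It is much less clear what these invariants measure. At $q=1$ the Links--Gould polynomial is the square of the Alexander polynomial $\Delta_K$ (see \cite{I}, and \cite{KP} for higher rank). There is a genus bound \cite{KoT,GHKKW}:
\begin{equation}\label{genus}
\spn_t LG^{(n)}_K\leq 4\,g(K).
\end{equation}
In the tables of \cite{GL} it is attained by many knots for which the Alexander bound is not. Determinant models, which deform those of the Alexander polynomial, were given recently in \cite{HK,CHKT}.

Classical topology has a refinement of $\Delta_K$ that behaves in a similar way, namely the Alexander polynomial twisted by an $SL_2(\C)$-representation of the knot group \cite{W,DFJ}. We show that the first refinement is a quantisation of the second.

\begin{notation}
Let $K$ be an oriented knot with exterior $M_K$, group $\pi$, meridian $\mu$ and longitude $\lambda$. Let $\rho:\pi\to GL_m(\C)$ be a representation. Take a Wirtinger presentation of deficiency one, delete one column of its Fox matrix, apply $\rho$, and call the determinant $D_K(\rho)$. It is well defined up to $\pm\det\rho(\mu)^a$, $a\in\Z$. If $t\rho$ is the product of $\rho$ with the character $\mu\mapsto t$, then
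$$D_K(t\rho)=\det\big(1-t\rho(\mu)\big)\cdot\Delta_{K,\rho}(t),$$
where $\Delta_{K,\rho}$ is Wada's twisted Alexander polynomial \cite{W}.
\end{notation}

The $GL_m$ skein module $\Sk_m(M_K)$, defined in Section \ref{sec3}, has two kinds of evaluations. We may colour $K$ by a simple module $V$ over the even part of $U_q(sl(m|1))$ and evaluate in $S^3$, which gives a map $\ev_V$. We may also put $q=1$ and take holonomies of a representation $\rho$, which gives a map $\ev_\rho$.

\begin{theorem}[The skein-valued Links--Gould invariant]\label{A}
For every knot $K$ and every $m\geq2$ there is an element $\TT_m(K)\in\Sk_m(M_K)$ such that the pair $(M_K,\TT_m(K))$ is an invariant of $K$ up to homeomorphism, and:

1) for every $V$, $\ev_V(\TT_m(K))$ is the Links--Gould invariant of $K$ coloured by the Kac module of $V$;

2) for every $\rho:\pi\to GL_m(\C)$ we have $\ev_\rho(\TT_m(K))=D_K(\rho)$, for a choice of the sign and of the exponent $a$ which does not depend on $\rho$.
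\end{theorem}

From now on $D_K$ is normalised by this equality. By results of Friedl and Vidussi, it follows that the elements $\TT_m(K)$ determine the genus of $K$ and decide whether $K$ is fibred (Corollary \ref{detect}).

Evaluation in $S^3$ might be expected to forget the non-abelian representations. Our second result shows that it does not. Let $\chi_z$ be the abelian character with $\tr\mu=z+z^{-1}$. Suppose that $z_0^2$ is a simple root of $\Delta_K$. Heusener, Porti and Su\'arez \cite{HPS} proved that $\chi_{z_0}$ lies on exactly two components of the $SL_2(\C)$-character variety, both smooth at this point. One is the line of abelian characters. The other is a curve $C$ whose general point is irreducible. Near $\chi_{z_0}$, let $z$ be the eigenvalue of $\rho(\mu)$ close to $z_0$, and let $\ell$ be the corresponding eigenvalue of $\rho(\lambda)$.

\begin{theorem}[Recovering twisted Alexander polynomials]\label{B}
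Let $z_0^2$ be a simple root of $\Delta_K$ and let $C$ be the associated curve.

1) If the coefficient of $t^j$ in $D_K(t\rho)$ is not identically zero on $C$, then the coefficient of $t^j$ in $LG^{(n)}_K$ is non-zero for all but finitely many $n$. Hence, for all large $n$,
$$\max_{\chi_\rho\in C}\ \spn_t\Delta_{K,\rho}+2\ \leq\ \spn_t LG^{(n)}_K\ \leq\ 4\,g(K).$$

2) The sequence $(LG^{(n)}_K)_{n\geq1}$ determines the algebraic curve in $\C^*\times\C^*\times\mathbb P(\C[t^{\pm1}])$ traced by $\big(z,\ell,[D_K(t\rho)]\big)$ as $\chi_\rho$ moves on $C$ near $\chi_{z_0}$.
\end{theorem}

For instance, let $K$ be hyperbolic and suppose that $C$ contains the character of a lift of the holonomy. Then \eqref{genus} is an equality for all large $n$ whenever the hyperbolic torsion polynomial of \cite{DFJ} detects the genus of $K$. The gain over the Alexander bound can be arbitrarily large (Proposition \ref{example}).

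We do not prove that the polynomials $LG^{(n)}_K$ detect the genus of every knot. Theorem \ref{A} holds for all knots, but Theorem \ref{B} says nothing when $\Delta_K$ has no simple root.

The closest earlier constructions are the following. Garoufalidis and Kashaev \cite{GK} build $R$-matrices from a braided Hopf algebra with an automorphism. Our $R$-matrix is of this kind, with the passage under the knot playing the role of the automorphism. L\'opez-Neumann \cite{LN} obtained twisted Alexander polynomials from twisted doubles of the classical exterior algebra, which is the picture we find at $q=1$. Skein-valued lifts of torsion have also been proposed by S. Park, through counts of closed flow lines. The proof of Theorem \ref{B} uses the peripheral action behind the AJ conjecture \cite{FGL,Ga} and Rozansky's loop expansion \cite{Ro}.

\medskip
{\bf Structure of the paper}: Section \ref{sec2} extracts a braided Hopf algebra from $U_q(sl(m|1))$. In Section \ref{sec3} we use it to lift the braid group action to skein modules. Sections \ref{sec4} and \ref{sec5} prove the two parts of Theorem \ref{A}. Sections \ref{sec6} and \ref{sec7} contain the quantum and the geometric preparations for Theorem \ref{B}, which is proved in Section \ref{sec8}. Section \ref{sec9} gives a family of examples.

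\section{The quantum group $U_q(sl(m|1))$}\label{sec2}

\begin{notation}
Put $\Bbbk=\C[[\hbar]]$, $q=e^{\hbar/2}$, $\{a\}=q^a-q^{-a}$ and $[a]=\{a\}/\{1\}$. Modules over quantum groups are $\Z_2$-graded and free of finite rank over $\Bbbk$.
\end{notation}

We follow the conventions of \cite{An}. The Hopf superalgebra $U=U_q(sl(m|1))$ has generators $h_i,E_i,F_i$ for $1\leq i\leq m$, of which only $E_m$ and $F_m$ are odd. Its Cartan matrix has $a_{ii}=2$ for $i<m$, $a_{mm}=0$ and $a_{i,i\pm1}=-1$. The $h_i$ are primitive, and
$$\Delta(E_i)=E_i\otimes1+q^{-h_i}\otimes E_i,\qquad \Delta(F_i)=F_i\otimes q^{h_i}+1\otimes F_i.$$
Give $F_m$ degree $1$, $E_m$ degree $-1$, and the other generators degree $0$. Let $U_0$ be the subalgebra generated by the generators of degree $0$, and let $P$ be generated by $U_0$ and $F_m$. We use two consequences of the PBW theorem and of the product formula for the $R$-matrix \cite{KT,Y}.

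\begin{itemize}
\item[(F1)] $P$ is free of rank $2^m$ over $U_0$. Modulo $\hbar$ it is the enveloping algebra of $gl_m\ltimes\C^m$, where $\C^m$ is odd and abelian.
\item[(F2)] $R=\sum_{j\geq0}R_j$ with $R_j$ of bidegree $(-j,j)$. The term $R_0$ is an $R$-matrix for $U_0$. It is the Cartan factor of $R$ multiplied by a series with constant term $1$, which has the $E_i$ in the first tensor factor and the $F_i$ in the second.
\end{itemize}

\begin{definition}[Coloured Links--Gould invariants]
Let $V$ be an even highest weight $U_0$-module which deforms a simple $gl_m$-module. Its Kac module is $W(V)=P\otimes_{U_0}V$, with $E_m$ acting by zero on $V$. The Links--Gould invariant $LG_V(K)$ is the scalar by which the $0$-framed long knot $K$ acts on $W(V)$ under the Reshetikhin--Turaev functor.
\end{definition}

Every $P$-linear endomorphism of $W(V)$ is a scalar, since the highest weight space has rank one and generates.

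Let $\mathscr C$ be the ribbon category of $U_0$-modules whose weights lie in the root lattice of $sl(m|1)$. A vector of weight $-\sum c_i\alpha_i$ has degree $c_m$, and its parity is that of its degree. The braiding $c$ is $R_0$ followed by the super flip. Modulo $\hbar$, the objects of $\mathscr C$ are the rational $GL_m$-modules.

\begin{lemma}[The quantum exterior algebra]\label{Lambda}
There is a graded Hopf algebra $\Lambda=\Lambda^0\oplus\dots\oplus\Lambda^m$ in $\mathscr C$ such that:

1) $\Lambda$ is generated by the simple object $X=\Lambda^1$, which is primitive, and $\Lambda/\hbar\Lambda$ is the exterior algebra of $\C^m$;

2) the monoidal category of $P$-modules is the category of $\Lambda$-modules inside the category of $U_0$-modules, and $W(V)$ is the free module $\Lambda\otimes V$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the algebra of right coinvariants of the projection $P\to U_0$. By the Radford--Majid theorem \cite{Ma}, it is a Hopf algebra in Yetter--Drinfeld modules over $U_0$, for the adjoint action $\triangleright$, and $P=\Lambda\rtimes U_0$. By (F1) it reduces to the exterior algebra. By Nakayama's lemma, $X$ generates $\Lambda$, and $x=F_mq^{-h_m}$ generates $X$ over $U_0$.

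It remains to see that the coaction on $\Lambda$ is $a\mapsto R_0^{(2)}\otimes R_0^{(1)}\triangleright a$, since the Yetter--Drinfeld braiding is then $c$. Both coactions are multiplicative and satisfy the Yetter--Drinfeld condition, so it is enough to compare them on $x$. We have $\Delta(x)=x\otimes1+q^{-h_m}\otimes x$, so the first gives $q^{-h_m}\otimes x$. For $i<m$ we have $E_i\triangleright x=E_ix-q^{a_{im}}xE_i=0$. So only the Cartan factor contributes to the second, and it also gives $q^{-h_m}\otimes x$.
\end{proof}

\section{Lifting the braid group action to skein modules}\label{sec3}

For an oriented $3$-manifold $M$, let $\Sk_m(M)$ be the $\Bbbk$-module spanned by $\mathscr C$-coloured ribbon graphs in $M$, modulo isotopy and the relations which hold in $\mathscr C$ inside a ball.

\begin{definition}
Let $\mathscr D$ be the following $\Bbbk$-linear ribbon category. An object is a sequence of oriented points, each labelled by an object of $\mathscr C$ or by a new symbol $\uu$. A morphism is a linear combination of isotopy classes of pairs $(T,\Gamma)$. Here $T$ is a framed oriented tangle labelled by $\uu$, and $\Gamma$ is a $\mathscr C$-coloured ribbon graph in its exterior. The only relations are those of $\mathscr C$, in balls disjoint from $T$. The braiding $c_{A,B}$ is drawn with $A$ in front.
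\end{definition}

For every $V$ there is a ribbon functor $\ev_V$ from $\mathscr D$ to $U_0$-modules which sends $\uu$ to $V$. The exterior of a long knot in the cube is $M_K$, so we obtain the map $\ev_V:\Sk_m(M_K)\to\operatorname{End}_{U_0}(V)=\Bbbk$.

\begin{remark}\label{handlebody}
The morphisms with a given underlying tangle $T$ form the relative skein module of its exterior, divided by the homeomorphisms coming from isotopies of $T$ to itself. These fix the boundary of the exterior. If the exterior is a handlebody, they are isotopic to the identity. In that case an equality in $\mathscr D$ is an equality of skeins.
\end{remark}

Let $\mathscr M$ be the category of left $\Lambda$-modules in $\mathscr D$. The action on $N\otimes N'$ is defined by the coproduct and by $c_{\Lambda,N}$.

\begin{lemma}\label{pivotal}
The monoidal category $\mathscr M$ is pivotal. Modulo $\hbar$, its duality morphisms are those of $\mathscr D$.
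\end{lemma}

\begin{proof}
The antipode of $\Lambda$ is invertible, so each module $N$ has a left and a right dual, both with underlying object $N^*$ \cite{Ma}. Since $X$ is primitive, its action on either dual is minus its action on $N$, with the $N$-strand turned through a half-turn and the $X$-strand kept in front. The two half-turns have opposite directions. So the two actions differ by one curl on the $X$-strand, which is a scalar $\xi\in1+\hbar\Bbbk$.

Give $\uu$ degree $0$. Then $\xi^{\deg}$ is a monoidal automorphism of the identity functor of $\mathscr D$, and conjugation by it multiplies the action of $X$ by $\xi$. As $X$ generates $\Lambda$, this automorphism or its inverse identifies the two duals naturally and monoidally.
\end{proof}

Consider the free module $\WW=\Lambda\otimes\uu$. The unit and counit of $\Lambda$ give morphisms $\iota:\uu\to\WW$ and $\varepsilon:\WW\to\uu$ in $\mathscr D$.

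\begin{proposition}[The universal Kac module]\label{half}
For every $N\in\mathscr M$ there is a unique $\Lambda$-linear morphism $\gamma_N:\WW\otimes N\to N\otimes\WW$ such that
$$\gamma_N\circ(\iota\otimes1)=(1\otimes\iota)\circ c_{\uu,N}.$$
These morphisms make $\WW$ an object of the Drinfeld centre of $\mathscr M$.
\end{proposition}

\begin{proof}
Extend $\iota\otimes1$ and $1\otimes\iota$ to morphisms from free modules:
$$\varphi_1:\Lambda\otimes(\uu\otimes N)\to\WW\otimes N,\qquad \varphi_2:\Lambda\otimes(N\otimes\uu)\to N\otimes\WW.$$
Up to terms which lower the degree in the factor $\Lambda$, the map $\varphi_1$ is the identity and $\varphi_2$ is $c_{\Lambda,N}\otimes1$. So both are invertible. Therefore
\begin{equation}\label{gamma}
\gamma_N=\varphi_2\circ(1\otimes c_{\uu,N})\circ\varphi_1^{-1}
\end{equation}
is the unique solution. It is invertible and natural in $N$. The morphisms $\gamma_{N\otimes N'}$ and $(1\otimes\gamma_{N'})(\gamma_N\otimes1)$ are $\Lambda$-linear and agree on $\uu\otimes N\otimes N'$, so they are equal.
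\end{proof}

In particular $r=\gamma_{\WW}$ satisfies the Yang--Baxter equation. By \eqref{gamma}, $r^{\pm1}$ is a skein in the exterior of a single crossing.

\begin{proposition}[Comparison with the $R$-matrix]\label{compare}
The map $\ev_V(r)$ is the braiding of $U$-modules on $W(V)\otimes W(V)$.
\end{proposition}

\begin{proof}
Both maps are $P$-linear. Since $\varphi_1$ is invertible, $V\otimes W(V)$ generates $W(V)\otimes W(V)$ over $P$. The subspace $V$ is the part of lowest degree of $W(V)$, so $R_j$ vanishes on $V\otimes W(V)$ for $j>0$. By (F2), both maps restrict there to $c_{V,W(V)}$.
\end{proof}

For $m=2$ and $V$ of rank one, the braid group action on $\WW^{\otimes N}$ is thus a lift of $\rho_N(\alpha)$.

\section{The skein-valued Links--Gould invariant}\label{sec4}

The centre of $\mathscr M$ is pivotal and braided. So an oriented tangle diagram coloured by $\WW$ has a value which is invariant under regular isotopy \cite{FY}.

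\begin{definition}
Choose a diagram of the long knot $K$ with writhe $0$ and rotation number $0$, drawn with all crossings pointing upwards. Replace the crossings by $r^{\pm1}$ and the extrema by the duality morphisms of $\WW$. Put $\iota$ at the bottom and $\varepsilon$ at the top. The resulting element of $\Sk_m(M_K)$ is $\TT_m(K)$.
\end{definition}

\begin{proof}[Proof of the invariance and of Theorem \ref{A}, 1)]
Two such diagrams are regularly isotopic \cite{Tr}: curls can be moved to one end and cancelled in pairs by the Whitney trick. A regular isotopy is a sequence of local moves on trivial tangles, whose exteriors are handlebodies. By Remark \ref{handlebody}, each move carries the skein of one diagram to the skein of the next. This proves the invariance.

Now apply $\ev_V$. By Proposition \ref{compare}, the crossings receive their Reshetikhin--Turaev values. Duals of $P$-modules are unique, so we may identify one cup and cap pair with the usual one. The other pair then differs from the usual one by a $P$-linear automorphism of $W(V)$, that is, by a scalar. This scalar appears to the power plus or minus the rotation number, which is $0$. The blackboard framing is also $0$. Hence $\ev_V(\TT_m(K))=LG_V(K)$.
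\end{proof}

\section{The classical limit}\label{sec5}

Modulo $\hbar$, the coupons of a ribbon graph are $GL_m$-equivariant maps of super vector spaces. We contract them along the edges by parallel transport in the flat bundle of $\rho$. This defines $\ev_\rho:\Sk_m(M_K)\to\C$.

Trivialise the bundle in front of the diagram. A strand which passes in front of the knot then receives no factor. A strand which passes from right to left behind an arc receives $\rho(x)$, where $x$ is the Wirtinger generator of that arc. At a positive crossing, the generators $(x,y)$ at the bottom become $(xyx^{-1},x)$ at the top.

\begin{proof}[Proof of Theorem \ref{A}, 2)]
We omit $\rho$ from the notation. Modulo $\hbar$, the object $\Lambda\otimes\Lambda$ is the exterior algebra of $\C^m\oplus\C^m$. For $N=\WW$, the maps $\varphi_1$, $1\otimes c_{\uu,N}$ and $\varphi_2$ are induced by the linear maps
$$(a,b)\mapsto(a,a+b),\qquad (a,b)\mapsto(a,xb),\qquad (a,b)\mapsto(a+b,a),$$
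because only the second one contains a passage behind the knot. By \eqref{gamma}, $r^{\pm1}$ is induced by $B^{\pm1}$, where
$$B=\begin{pmatrix}1-x&x\\1&0\end{pmatrix}.$$

Cut the diagram at the crossings into edges $e_0,\dots,e_N$, in the order of the knot. Give each edge a copy of $\C^m$. The matrices $B^{\pm1}$ send incoming edges to outgoing edges. Let $A$ be the resulting block matrix on $e_1,\dots,e_N$. Contracting the internal edges is a supertrace, while $\iota$ and $\varepsilon$ select degree $0$ on $e_0$ and $e_N$. The column of $e_N$ in $A$ is zero, so including this edge changes nothing, and
$$\ev_\rho(\TT_m(K))=\sum_k(-1)^k\tr\big(\textstyle\bigwedge^kA\big)=\det(1-A).$$

Suppose that $1-\rho(\mu)$ is invertible, and put $y'=xyx^{-1}$. Then
$$\begin{pmatrix}1-y'&0\\0&1-x\end{pmatrix}B\begin{pmatrix}1-x&0\\0&1-y\end{pmatrix}^{-1}=\begin{pmatrix}1-y'&x\\1&0\end{pmatrix}.$$
This is the Fox Jacobian of $(x,y)\mapsto(xyx^{-1},x)$. Its inverse is the Jacobian at a negative crossing. Consider the presentation of $\pi$ which expresses the generator of each outgoing edge through the incoming ones. We have shown that $1-A$ is conjugate to its Fox matrix, with the column of $e_0$ deleted.

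After eliminating the generators repeated along overpasses, this is a Wirtinger presentation of deficiency one: close the diagram with a curl and omit the relation of that curl. So $\det(1-A)=D_K(\rho)$. For a general $\rho$, apply this to $t\rho$ and let $t$ tend to $1$.
\end{proof}

\begin{corollary}[Genus and fibredness]\label{detect}
The genus of $K$ is the largest value of $\frac1{2m}\spn_t\ev_{t\rho}(\TT_m(K))$ over all $m$ and $\rho$. The knot is fibred if and only if none of these polynomials is zero.
\end{corollary}

\begin{proof}
For the unknot $D_K$ is a unit. Otherwise a non-zero $\Delta_{K,\rho}$ has span at most $m(2g-1)$, and it is never zero if $K$ is fibred \cite{FK}. Equality holds for some $\rho$ \cite{FV2}, and $\Delta_{K,\rho}=0$ for some $\rho$ if $K$ is not fibred \cite{FV1}. Replacing $\rho$ by $\rho\oplus\rho$ ensures that $m\geq2$.
\end{proof}

\section{The loop expansion of a skein}\label{sec6}

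From now on $m=2$.

\begin{notation}
Let $\mathscr S$ be the skein module of $M_K$ for $U_q(sl_2)$, over $\Bbbk$. It is spanned by links coloured by the two-dimensional module. Let $\RR=\C[\operatorname{Hom}(\pi,SL_2)]^{SL_2}$ be the ring of the character scheme. Taking traces gives an isomorphism $\mathscr S/\hbar\mathscr S\simeq\RR$ (see \cite{Bu,PS}, where the signs are those of the Kauffman bracket). We write $\bar s\in\RR$ for the class of $s$, and $I\subset\RR$ for the ideal of the line of abelian characters.

For $s\in\mathscr S$, let $\Phi_n(s)\in\Bbbk$ be the value of $s$ together with the $0$-framed long knot, coloured by the $n$-dimensional module $V_n$. Thus $\Phi_n(\emptyset)$ is the coloured Jones polynomial.
\end{notation}

\begin{lemma}\label{sj}
There are finitely many skeins $s_j\in\mathscr S$ such that, for all $n\geq1$ and all $\rho:\pi\to SL_2(\C)$,
$$LG^{(n)}_K(t,q)=\sum_j\Phi_n(s_j)\,t^j,\qquad D_K(t\rho)=\sum_j\bar s_j(\rho)\,t^j.$$
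\end{lemma}

\begin{proof}
The element $Z=h_2+h_1/2$ is central in $U_0$, and $R_0$ is the $R$-matrix of $U_q(sl_2)$ times $q^{-2Z\otimes Z}$. The element $Z$ acts by $d/2$ in degree $d$. On the module $V$ with $W(V)=V(n-1,\alpha)$ it acts by $\alpha+(n-1)/2$.

Write $\TT_2(K)$ as a combination of graphs with homogeneous colours. The degrees turn each graph into a $1$-cycle, which has some linking number $j$ with $K$. The value of the graph under $\ev_V$ is its $sl_2$-value times $\pm q^ct^j$, where the sign and $c$ depend only on the graph. Its value under $\ev_{t\rho}$ is its classical $sl_2$-value times $\pm t^j$, with the same sign. Now use Theorem \ref{A}.
\end{proof}

Put $y=n\hbar$ and $z=q^n=e^{y/2}$. A non-zero series in $\C[[y,\hbar]]$ vanishes at $y=n\hbar$ for only finitely many $n$, as one sees from its homogeneous part of lowest degree.

\begin{lemma}\label{loop}
For every $s\in\mathscr S$ there is a unique $\Psi(s)\in\C[[y,\hbar]]$ whose value at $y=n\hbar$ is $\{n\}\Phi_n(s)$ for all $n\geq1$. Every element of $I^k$ has a lift $s$ with $\Psi(s)\in\hbar^k\C[[y,\hbar]]$.
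\end{lemma}

\begin{proof}
We use the Verma module state sum, as in \cite{Ro,HL}. Write $K$ as the closure of a braid on $N$ strands. Then $M_K$ is obtained from the thickened $N$-punctured disc by attaching handles of index at least $2$. So every skein can be placed in this thickened disc.

Take a basis $(v_j)_{j\geq0}$ in which $v_j$ has weight $n-1-2j$ and
$$Ev_j=v_{j-1},\qquad Fv_j=[j+1][n-1-j]\,v_{j+1}.$$
Consider the $k$-th term of $R^{\pm1}$, which sends $v_i\otimes v_j$ to a multiple of $v_{i-k}\otimes v_{j+k}$. After the framing correction, its coefficient is a unit of $\C[[y,\hbar]]$ times
$$\frac{[j+k]!}{[j]!\,[k]!}\prod_{a=0}^{k-1}\{n-1-j-a\}\ \in\ (y,\hbar)^k.$$
A crossing with a strand of $s$ involves only $\{1\}E$, $\{1\}F$ and a Cartan factor. So $s$ acts on the $N$-th tensor power by a matrix over $\C[[y,\hbar]]$, which changes each index by a bounded amount.

Form the state sum for $\Phi_n(s)$ with $v_0$ on the open strand. Since $K$ is connected, all indices in a state are bounded by a constant plus the sum of the numbers $k$ over the crossings. So the state sum converges in $\C[[y,\hbar]]$. For a positive integer $n$, the states which leave the range $j<n$ contribute zero, and we recover $\Phi_n(s)$. This proves the first assertion.

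Modulo $\hbar$, the operator $\{1\}E$ is zero and the Cartan factors at the crossings of $s$ with $K$ are $z^{\pm1/2}$. The remaining terms which contain $\{1\}F$ raise the sum of the indices. They must cancel, because $s$ preserves the weight. Hence $s$ acts modulo $\hbar$ as the scalar $\bar s(\chi_z)$. An element of $I^k$ is a sum of products of $k$ elements of $I$. Lift each factor to the thickened disc and stack the lifts. The resulting matrix is divisible by $\hbar^k$, and so is the state sum.
\end{proof}

Let $L=\exp(\hbar\,\partial_y)$ be the shift $n\mapsto n+1$. Adding a peripheral curve to $s$ acts on $\Psi(s)$ as follows (compare \cite{FGL}):
\begin{equation}\label{peripheral}
\mu\mapsto z+z^{-1},\qquad \lambda\mapsto L+L^{-1},\qquad \lambda\mu\mapsto q^{-1}(zL+z^{-1}L^{-1}).
\end{equation}
The first formula is the value of a meridian loop on $V_n$. The other two come from $V_n\otimes V_2=V_{n+1}\oplus V_{n-1}$, on whose summands the double braiding acts by $q^{\pm n-1}$.

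\begin{theorem}[Bar-Natan--Garoufalidis \cite{BG}, Rozansky \cite{Ro}]\label{MMR}
The series $J=\Psi(\emptyset)$ belongs to $\C(z)[[\hbar]]$, and
$$J=\frac{z-z^{-1}}{\Delta_K(z^2)}+O(\hbar).$$
\end{theorem}

\section{The character scheme at a simple root}\label{sec7}

Let $z_0^2$ be a simple root of $\Delta_K$. Then $z_0^2\neq1$, and $z_0^{-2}$ is a simple root too.

\begin{notation}
Let $\OO$ be the local ring of $\C[z]$ at $z_0$. Put $\RR_\OO=\OO\otimes_{\C[\tr\mu]}\RR$, where $\tr\mu=z+z^{-1}$, and put $I_\OO=I\RR_\OO$. Thus $\RR_\OO/I_\OO=\OO$. Define
$$\ell=\frac{\tr(\lambda\mu)-z^{-1}\tr\lambda}{z-z^{-1}},\qquad p=\ell-1\in I_\OO.$$
\end{notation}

\begin{lemma}[The longitude is a local coordinate]\label{local}
The $\OO$-module $I_\OO/I_\OO^2$ is torsion and is generated by $p$.
\end{lemma}

\begin{proof}
Let $B$ be the coordinate ring, over $\OO$, of the scheme of representations with $\rho(\mu)=\operatorname{diag}(z,z^{-1})$. This matrix is regular semisimple, so $\RR_\OO=B^T$ for the diagonal torus $T$. Let $\mathfrak j\subset B$ be the ideal of the diagonal representations $\rho_z$. Then $B/\mathfrak j=\OO$ and $I_\OO=\mathfrak j^T$.

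Under $\rho_z$ we have $sl_2=\C\oplus\C_+\oplus\C_-$, where $\mu$ acts on $\C_\pm$ by $z^{\pm2}$. The fibre of $\mathfrak j/\mathfrak j^2$ at $z$ is dual to the space of $sl_2$-valued cocycles which vanish on $\mu$. This space is $H^1(M_K;\C_+)\oplus H^1(M_K;\C_-)$. Both summands vanish for generic $z$ and have dimension one at $z_0$. So $\mathfrak j/\mathfrak j^2$ is torsion, and it is generated by two elements $u_\pm\in\mathfrak j$ of opposite non-zero weights. Put $u=u_+u_-$.

The graded $\RR_\OO$-algebra $\bigoplus_N(\mathfrak j^N)^T$ is finitely generated, so $(\mathfrak j^N)^T\subset I_\OO^2$ for large $N$. Modulo $\mathfrak j^N$, the ideal $\mathfrak j^k$ is spanned over $\OO$ by the monomials in $u_\pm$ of degree at least $k$. Taking invariants gives
$$I_\OO=\OO u+I_\OO^2,\qquad I_\OO\subset\mathfrak j^2,\qquad (\mathfrak j^3)^T\subset I_\OO^2.$$
Choose a non-zero $f\in\OO$ with $fu_+\in\mathfrak j^2$. Then $fu\in I_\OO^2$, so $I_\OO/I_\OO^2$ is cyclic and torsion.

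If $p$ were not a generator, it would lie in $(z-z_0)\OO u+I_\OO^2$. It would then vanish on every deformation of $\rho_{z_0}$ over $\C[\epsilon]/(\epsilon^3)$. We construct a deformation on which it does not.

Put $z=z_0$ and let $a_\pm$ be closed twisted $1$-forms which generate $H^1(M_K;\C_\pm)$. The twisted cohomology of the boundary vanishes, so we may choose them to be zero near the boundary. Since $H^2(M_K;\C)=0$, there is a $1$-form $b$ with $db=-a_+\wedge a_-$. With the standard basis $e,f,h$ of $sl_2$, add
$$\epsilon\,(a_+e+a_-f)+\epsilon^2\,bh$$
to the connection of $\rho_{z_0}$. The result is flat modulo $\epsilon^3$ and diagonal near the boundary. Let $\Sigma$ be a Seifert surface and let $\phi\in H^1(M_K)$ be its dual class. By Stokes' theorem,
$$p=\pm\epsilon^2\int_\lambda b=\pm\epsilon^2\int_\Sigma a_+\wedge a_-=\pm\epsilon^2\int_{M_K}\phi\wedge a_+\wedge a_-.$$

The map $\phi\wedge:H^1(M_K;\C_+)\to H^2(M_K;\C_+)$ is a non-zero multiple of the Bockstein map for the coefficients $\C[t]/(t-z_0^2)^2$. Since the root is simple, $H^1$ with these coefficients has dimension one, so the Bockstein map is injective. Poincar\'e duality pairs $H^2(M_K;\C_+)$ perfectly with the line spanned by $a_-$. Hence the last integral is not zero.
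\end{proof}

Put $z=z_0e^{\delta/2}$ and let $\widehat\RR$ be the completion of $\RR$ at $\chi_{z_0}$. Lemma \ref{local} gives a surjection $\C[[\delta,p]]\to\widehat\RR$. Its kernel $\mathfrak k$ contains an element
\begin{equation}\label{relation}
\delta^ap-p^2w,\qquad a\geq 0,\quad w\in\C[[\delta,p]].
\end{equation}
By the theorem of \cite{HPS} quoted in the introduction, the zero set of $\mathfrak k$ has exactly two branches. They are the line $p=0$ and the formal germ $\widehat C$ of $C$.

\section{Proof of Theorem \ref{B}}\label{sec8}

We first express the loop expansion of any skein as an operator applied to $J$. We then show that the pole of $J$ at $z_0$ makes the symbol of this operator unique along $\widehat C$.

\begin{notation}
Expansion at $z_0$ embeds $\C(z)[[\hbar]]$ in $\C((\delta))[[\hbar]]$, where $L=\exp(\hbar\,\partial_\delta)$. Put $A=\C[[\delta,\hbar]]$. Let $\mathbb D$ be the ring of formal sums
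$$Q=\sum_{a\geq0}f_a\cdot(L-1)^a,\qquad f_a\in A,$$
with the rule $Lf(\delta,\hbar)=f(\delta+\hbar,\hbar)L$. It acts on $\C((\delta))[[\hbar]]$, since $L-1$ raises the order in $\hbar$. The symbol of $Q$ is $\sum_a f_a(\delta,0)\,p^a$. This identifies $\mathbb D/\hbar\mathbb D$ with $\C[[\delta,p]]$.
\end{notation}

\begin{proposition}[Existence of operators]\label{exist}
Let $s\in\mathscr S$. Then $\Psi(s)\in\C(z)[[\hbar]]$. If $f\in\C[[\delta,p]]$ maps to $\bar s$ in $\widehat\RR$, then $\Psi(s)=QJ$ for some $Q\in\mathbb D$ with symbol $f$.
\end{proposition}

\begin{proof}
Put $S=\OO[[\hbar]]\otimes_\Bbbk\mathscr S$ and extend $\Psi$ linearly, with values in $\C((y))[[\hbar]]$. The classical limit $S\to\RR_\OO$ is onto, and its kernel is $\hbar S+(\mu-z-z^{-1})S$. By \eqref{peripheral}, $\Psi$ kills the second summand. So Lemma \ref{loop} gives, for $s\in S$,
\begin{equation}\label{step}
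\bar s\in I_\OO^k\ \Longrightarrow\ \Psi(s)\in\hbar\,\Psi(S)+O(\hbar^k).
\end{equation}

By \eqref{peripheral}, the operator $L$ is realised on $\mathscr S$ by adding the combination of curves
$$\big(q\cdot(\lambda\mu)-z^{-1}\cdot\lambda\big)/(z-z^{-1}),$$
whose classical limit is $\ell$. Also, $L$ preserves $\OO[[\hbar]]$ and is the identity there modulo $\hbar$. Hence there are elements $e_a\in S$ with $\Psi(e_a)=(L-1)^aJ$ and $\bar e_a=p^a$.

Fix $k$. By Lemma \ref{local} we can write $\bar s\equiv\sum_{a<k}f_ap^a$ modulo $I_\OO^k$, with $f_a\in\OO$. By \eqref{step} there is $s'\in S$ with
$$\Psi(s)=\sum_{a<k}f_a(L-1)^aJ+\hbar\,\Psi(s')+O(\hbar^k).$$
Repeat this with $s'$, and so on. After $k$ steps we obtain a finite sum $Q_k$, with coefficients in $\OO[\hbar]$, such that $\Psi(s)\equiv Q_kJ$ modulo $\hbar^k$. By Theorem \ref{MMR} it follows that $\Psi(s)\in\C(z)[[\hbar]]$.

We may now regard $\Psi$ as taking values in $\C((\delta))[[\hbar]]$, and repeat the argument with $\C[[\delta]]$ in place of $\OO$. In the first step we take for the $f_a$ the coefficients of the given $f$. Adding the terms $f_a(L-1)^a$ with $a\geq k$ changes nothing modulo $\hbar^k$. So for every $k$ there is a $Q_k\in\mathbb D$ with symbol $f$ and $Q_kJ\equiv\Psi(s)$ modulo $\hbar^k$.

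The conditions required of $Q$ are linear equations in its complex coefficients, and each equation involves finitely many of them. We have solved every finite subsystem. Hence the whole system has a solution.
\end{proof}

Let $\mathfrak a\subset\C[[\delta,p]]$ be the ideal of the symbols of the operators which annihilate $J$. Proposition \ref{exist} with $s=0$ shows that $\mathfrak k\subset\mathfrak a$.

\begin{proposition}[Uniqueness of symbols]\label{unique}
Every element of $\mathfrak a$ vanishes on $\widehat C$.
\end{proposition}

\begin{proof}
Suppose not. Then the zero set of $\mathfrak a$ lies in the line $p=0$, so $p^N\in\mathfrak a$ for some $N$. By \eqref{relation} we get $\delta^{a(N-1)}p\in\mathfrak a$.

Consider the torsion-free $A$-module $H=\mathbb DJ$. Any $Q\in\mathbb D$ is the sum of a polynomial in $L-1$ of degree less than $N$, an annihilator of $J$, and an element of $\hbar\mathbb D$. Iterating this, we see that $H$ is generated over $A$ by the elements $(L-1)^aJ$ with $a<N$. Moreover $H/\hbar H$ is a quotient of $\C[[\delta,p]]/\mathfrak a$, which has rank at most one over $\C[[\delta]]$. By Nakayama's lemma at the prime $(\hbar)$, the module $H$ has rank one.

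Thus $H=\mathfrak bJ$ for a fractional ideal $\mathfrak b$ of $A$ which contains $1$. The ring $A$ is factorial, so there is a smallest principal fractional ideal containing $\mathfrak b$. It has the form $g^{-1}A$ with $g\in A$. Now $L$ is an automorphism of $A$, and $LH=H$ because $L$ is invertible in $\mathbb D$. So $L$ preserves $AJ'$, where $J'=J/g$. In other words, $LJ'/J'\in A$.

This quotient does not change when we divide $g$ by a power of $\hbar$, so assume that $g(\delta,0)\neq0$. By Theorem \ref{MMR}, the constant term $J'_0$ of $J'$ has a pole at $\delta=0$. Then so does the coefficient of $\hbar$ in
$$LJ'/J'=1+\hbar\,\frac{\partial_\delta J'_0}{J'_0}+O(\hbar^2).$$
This contradicts $LJ'/J'\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take the skeins $s_j$ of Lemma \ref{sj}. By Proposition \ref{exist} we have $\Psi(s_j)=Q_jJ$, where the symbol of $Q_j$ represents $\bar s_j$.

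1) If $\Psi(s_j)=0$, then $\bar s_j$ vanishes on $\widehat C$ by Proposition \ref{unique}, and hence on the irreducible curve $C$. So the hypothesis gives $\Psi(s_j)\neq0$. Therefore $\Phi_n(s_j)\neq0$ for all but finitely many $n$. The first inequality follows, since only finitely many $j$ occur. The second one is \eqref{genus}.

2) The polynomials $LG^{(n)}_K$ determine the series $\Psi(s_j)$. The constant term of $\Psi(s_j)$ in $\hbar$ is
$$\bar s_j(\chi_z)\,\frac{z-z^{-1}}{\Delta_K(z^2)}.$$
It has a pole at $z_0$ exactly when $\bar s_j(\chi_{z_0})\neq0$. This happens for some index $i$, because $D_K(t\rho_{z_0})$ is $\Delta_K(tz_0)\Delta_K(t/z_0)$ up to a unit.

For such an $i$, the operator $Q_i$ is invertible in $\mathbb D$. So the annihilator of $\Psi(s_i)$ also has the symbol ideal $\mathfrak a$. By Proposition \ref{unique} and the inclusion $\mathfrak k\subset\mathfrak a$, we recover $\widehat C$ as the only branch of the zero set of $\mathfrak a$ other than $p=0$.

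For each $j$ choose any $Q\in\mathbb D$ with $Q\Psi(s_i)=\Psi(s_j)$. One choice is $Q_jQ_i^{-1}$. Then $QQ_i-Q_j$ annihilates $J$, so the symbol of $Q$ restricts to $\bar s_j/\bar s_i$ on $\widehat C$. We have recovered the formal germ of $\big(z,\ell,[D_K(t\rho)]\big)$ along $C$. Its Zariski closure is the curve in the statement.
\end{proof}

\section{A family of examples}\label{sec9}

\begin{proposition}\label{example}
For every $d\geq1$ there is a knot $K$ with $\Delta_K=t-1+t^{-1}$ for which Theorem \ref{B} gives $\spn_tLG^{(n)}_K\geq4d+4$ for all large $n$.
\end{proposition}

\begin{proof}
We use Levine's surgery construction \cite{Le}. Let $K_0$ be a trefoil, with group $\pi_0$ and Wirtinger generators $x,y$. Put $g=x^d$ and $g'=x^{d-1}y$. Start with a small circle in $M_{K_0}$. Push out two fingers along $g$ and $g'$, and clasp them to the circle with opposite signs. Choose the fingers to be unknotted, unlinked and untwisted in $S^3$. The resulting cur $\eta$ is unknotted in $S^3$ and null-homotopic in $M_{K_0}$. Surgery on $\eta$ with framing $1$ turns $K_0$ into a knot $K$ in $S^3$.

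The trace $Y$ of this surgery on $M_{K_0}$ has fundamental group $\pi_0$, and $\pi\to\pi_0$ is onto. The intersection form of $Y$ over $\Z[\pi_0]$ is
$$\omega=1+g+g^{-1}-g'-g'^{-1}.$$
Each of the pairs $(Y,M_{K_0})$ and $(Y,M_K)$ has a single $2$-cell, and $H_2(Y)\to H_2(Y,M_K)$ is multiplication by $\omega$. By the multiplicativity of torsion, every representation $\rho$ of $\pi_0$ satisfies, up to a unit,
$$D_K(t\rho)=D_{K_0}(t\rho)\cdot\det\big((t\rho)(\omega)\big).$$

For the trivial representation of rank one this gives $\Delta_K=\Delta_{K_0}$, whose roots are simple. The curve $C$ for $K$ is then the pull-back of the corresponding curve for $K_0$. Let $\rho:\pi_0\to SL_2(\C)$ be irreducible. The first factor has span $4$, because $K_0$ is fibred of genus one. In the second factor, the coefficients of $t^{\pm2d}$ equal $2-\tr\rho(x^{-1}y)$. This number divides $\tr\rho([x,y])-2$ as a polynomial in traces, because $x$ and $y$ are conjugate. So it is not zero, and $D_K(t\rho)$ has span $4d+4$.
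\end{proof}

\end{document}
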